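\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gc}{\mathfrak{g}^{\mathbb{C}}}
\newcommand{\GC}{G^{\mathbb{C}}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\zb}{\bar{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Non-abelian Chern--Simons Vortices and Stability at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the self-dual Chern--Simons--Higgs equations on the plane, with or without a Yang--Mills term, for any compact connected gauge group, any unitary representation, and levels of any signs. We prove that a holomorphic Higgs field carries a vortex asymptotic to a completely broken vacuum if and only if it is stable at infinity. This establishes the existence half of Gudnason's conjecture on the Chern--Simons master equation. We show that the uniqueness half fails through symmetry breaking: for the group $U(1)\times USp(4)$, one moduli matrix of vortex number four can carry a two-sphere of gauge inequivalent vortices.
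\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Self-dual gauge equations are usually solved in two stages. One prescribes holomorphic data, and then looks for a Hermitian metric solving the remaining real equation. A stability condition decides when the metric exists. The Donaldson--Uhlenbeck--Yau theorem \cite{Do85,UY} has this form, and so do the classification theorems for vortices of Taubes \cite{Tau}, Bradlow \cite{Br}, Mundet i Riera \cite{Mu} and Venugopalan--Woodward \cite{VW}. In each case the real equation describes the critical points of a convex functional.

Convexity is lost when the action contains a Chern--Simons term. The holomorphic data stay the same, but the real equation becomes a matrix-valued system which is not monotone in the metric. Gudnason \cite{Gu09} conjectured in 2009 that this system nevertheless has exactly one solution for each choice of holomorphic data. As far as we know, existence has been proved only for abelian groups and under diagonal ansatzes, where the unknowns are scalar functions. In this paper we decide both halves of the conjecture.

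We fix the following data. Let $G\subset U(r)$ be a compact connected Lie group, and give $\p=i\mathfrak{g}$ an invariant inner product $\langle\cdot,\cdot\rangle$. Let $\tau\in\p$ be central. Let $\kappa$, the \emph{level}, be a symmetric endomorphism of $\p$ commuting with the adjoint action. Let $V$ be a finite dimensional unitary representation of $G$ with Hermitian product $(\cdot,\cdot)$. For $v\in V$ define $\mu(v)\in\p$ and $Q_v\in\mathrm{End}(\p)$ by
\[
\langle\mu(v),\xi\rangle=(\xi v,v),\qquad \langle Q_v\xi,\eta\rangle=\mathrm{Re}\,(\xi v,\eta v).
\]
The unknowns are a $G$-connection $\nabla$ on $\C$, with curvature $F=4[\nabla_z,\nabla_{\zb}]$, and maps $\phi:\C\to V$ and $\sigma:\C\to\p$. The self-dual equations are
\begin{equation}\label{eq:main}
\nabla_{\zb}\phi=0,\qquad \varepsilon F+\kappa\sigma=\tau-\mu(\phi),\qquad \varepsilon\nabla^*\nabla\sigma+Q_\phi\sigma=\kappa F .
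\end{equation}
The Yang--Mills--Chern--Simons theory is the case $\varepsilon=1$. The pure Chern--Simons theory is the case $\varepsilon=0$, in which we always assume that $\kappa$ is invertible. Then $\sigma$ can be eliminated, leaving
\begin{equation}\label{eq:pure}
F=\kappa^{-1}Q_\phi\,\kappa^{-1}\bigl(\tau-\mu(\phi)\bigr).
\end{equation}

A \emph{completely broken vacuum} is a vector $v_\infty\in V$ with $\mu(v_\infty)=\tau$ whose stabilizer in $G$ is finite. A \emph{vortex asymptotic to $v_\infty$} is a smooth solution of \eqref{eq:main} such that $\dist(\phi(z),Gv_\infty)\to0$ and $\sigma(z)\to0$ as $z\to\infty$.

Holomorphic $\GC$-bundles on $\C$ are trivial. Hence every solution of the first equation in \eqref{eq:main} has the form
\begin{equation}\label{eq:gauge}
\nabla_{\zb}=g\circ\partial_{\zb}\circ g^{-1},\qquad \nabla_z=(g^*)^{-1}\circ\partial_z\circ g^*,\qquad \phi=g\Phi,
\end{equation}
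with $g:\C\to\GC$ smooth and $\Phi:\C\to V$ holomorphic. We say that $\Phi$ \emph{carries} the solution. Once $\Phi$ is fixed, the other two equations are known as the \emph{master equations} for the metric $h=g^*g$.

\begin{defn}\label{def:stable}
A holomorphic map $\Phi:\C\to V$ is stable at infinity, with limit $v_\infty$, if there are elements $\gamma_z\in\GC$ such that $\gamma_z\Phi(z)\to v_\infty$ as $z\to\infty$. No regularity in $z$ is required of $\gamma_z$.
\end{defn}

\begin{thm}\label{thm:main}
Let $v_\infty$ be a completely broken vacuum, and let $\varepsilon\in\{0,1\}$. A holomorphic map $\Phi:\C\to V$ carries a vortex asymptotic to $v_\infty$ if and only if it is stable at infinity with limit $v_\infty$. These vortices all have the same finite energy, and modulo gauge transformations they form a compact set in $C^\infty_{\rm loc}$.
\end{thm}

The level may be indefinite, and nothing is assumed about $\Phi$ on bounded sets. The theorem applies in particular to the \emph{moduli matrices} of the physics literature \cite{E06,E08}.

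\begin{cor}\label{cor:moduli}
Let $G=U(1)\times G'$, with $G'$ semisimple and $U(1)$ acting on $V$ by scalar multiplication, and let $v_\infty$ be a completely broken vacuum. Let $\Phi$ be a polynomial map. Suppose that for some $\nu\in\mathbb{Q}$,
\begin{equation}\label{eq:inv}
\mathcal I\bigl(z^{-\nu}\Phi(z)\bigr)\to \mathcal I(v_\infty)\quad\text{as }z\to\infty
\end{equation}
for every $G'$-invariant polynomial $\mathcal I$ on $V$. Then the master equations for $\Phi$ have a solution asymptotic to $v_\infty$, with or without the Yang--Mills term.
\end{cor}

This is the existence half of Gudnason's conjecture. Our second theorem disproves the uniqueness half, with a continuous family of solutions that the moduli matrix does not see.

\begin{thm}\label{thm:sphere}
Let $U(1)\times USp(4)$ act on $4\times4$ matrices by left multiplication, let $\p$ carry the trace form, and take $\varepsilon=0$, $\tau=I$ and $v_\infty=I$. Let $\kappa$ equal $1$ on the center and $\ell$ on its complement. If $\ell$ is large, and $L$ is large depending on $\ell$, then the moduli matrix
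\[
\Phi=\diag(p_1,p_1,p_2,p_2),\qquad p_1=z(z-L),\quad p_2=z^2+z-L,
\]
carries a two-sphere of pairwise gauge inequivalent vortices.
\end{thm}

Our method comes from the work of Collins--Zhang \cite{CZ} on the higher rank deformed Hermitian--Yang--Mills equation. They arrive at a different nonlinear, matrix-valued deformation of the vortex equations. They join it to the classical equations by a path, and use stability to bound all solutions along the path. They then rewrite the system as a compact fixed point problem and apply the Leray--Schauder degree, an approach they credit to Brendle. This scheme never inverts the linearized operator at a solution of the deformed equation. That is essential here, because the linearization has a kernel at the solutions in Theorem~\ref{thm:sphere}.

The estimates of \cite{CZ} are specific to their equation on a compact surface, so we need a different $C^0$ estimate. We obtain it from the Kempf--Ness function of $\Phi(z)$, which turns out to be almost subharmonic along the whole path, whatever the signs of the levels.

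The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:back} recalls the conjecture and the earlier results.
\item Section~\ref{sec:eq} sets up the continuity path and proves the differential inequality on which the estimates rest.
\item Section~\ref{sec:stab} uses stability to build a reference metric, and checks that moduli matrices are stable.
\item Sections~\ref{sec:init}--\ref{sec:fix} prove Theorem~\ref{thm:main}. We work on large discs, and the main point is Proposition~\ref{prop:C0}, whose constants do not depend on the disc.
\item Section~\ref{sec:break} proves Theorem~\ref{thm:sphere}.
\end{itemize}

Finiteness of the stabilizer of $v_\infty$ is used in Section~\ref{sec:stab}. We do not treat vacua with a continuous unbroken gauge group, non-topological solutions, or mass terms.

\section{Background}\label{sec:back}

\subsection{Abelian vortices and scalar reductions}
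For $G=U(1)$ and $V=\C$, equation \eqref{eq:pure} is due to Hong--Kim--Pac \cite{HKP} and Jackiw--Weinberg \cite{JW}. Wang \cite{Wa} and Spruck--Yang \cite{SY} constructed vortices with any prescribed zeros. Choe \cite{Cho} and Tarantello \cite{Tar} proved uniqueness in extreme ranges of the coupling. Chae \cite{Ch} treated $V=\C^N$. The case $\varepsilon=1$ was introduced by Lee--Lee--Min \cite{LLM} and solved on the plane by Chae--Kim \cite{CK}. For Chern--Simons deformations of abelian models on compact surfaces, see Flood--Speight \cite{FS}, and Garc\'ia-Lara \cite{GL}, who also uses the Leray--Schauder degree.

If $\Phi$ and $h$ are both taken diagonal, a non-abelian model reduces to a system of scalar equations. Such systems were solved on the plane by Yang \cite{Ya}, Lin--Ponce--Yang \cite{LPY}, Chen--Han--Lozano--Schaposnik \cite{CHLS} and Han--Lin--Tarantello--Yang \cite{HLTY}. The last paper concerns Gudnason's model and is the closest to ours. A general moduli matrix admits no such reduction.

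\subsection{The master equation}
The $U(N)$ models were introduced in \cite{AS,LMMS}, and with a Yang--Mills term they were studied in \cite{CT}. The simplest example has $V=\mathrm{Mat}_{N\times N_f}$, $\tau=I$ and $\kappa=1$. In that case \eqref{eq:pure} becomes
\[
-4\,\partial_{\zb}(h^{-1}\partial_zh)=\Phi\Phi^*h\,(I-\Phi\Phi^*h).
\]
Gudnason \cite{Gu09} considers $G=U(1)\times G'$ with an independent level, of either sign, for each factor. After a rescaling, his equations (3.11)--(3.12) are \eqref{eq:pure}. His $H_0$ and $\Omega$ are our $\Phi$ and $h^{-1}$.

His moduli matrices are defined, following \cite{E08}, by the condition \eqref{eq:inv} on invariants. For square matrices of vortex number $k$ it reads
\begin{equation}\label{eq:classical}
\det\Phi=z^k+O(z^{k-1})\qquad\text{or}\qquad \Phi^TJ\Phi=z^{2k/n_0}J+O(z^{2k/n_0-1}).
\end{equation}
The first form is for $G'=SU(N)$. The second is for $G'=SO(N)$ or $USp(N)$, where $J$ is the invariant bilinear form, and $n_0=2$ for $N$ even and $n_0=1$ for $N$ odd.

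\begin{conj}[Gudnason {\cite[Section 3.2]{Gu09}}]
For every moduli matrix, the master equation has a solution, and the solution is unique.
\end{conj}

The conjecture is restated in \cite{Gu10}. Eto--Gudnason \cite{EG} note that the evidence for existence is numerical, and the same question for $\varepsilon=1$ is left open in \cite{GE}. When $\varepsilon=1$ and $\kappa=0$, the system \eqref{eq:main} reduces to the classical vortex equations, whose solutions on $\C$ are classified in \cite{VW}.

\section{The equations and the continuity path}\label{sec:eq}

\subsection{Conventions}
\begin{itemize}
\item $B_R$ is the disc of radius $R$ about $0$, and $B_\infty=\C$.
\item $\Delta=4\partial_z\partial_{\zb}$ and $\nabla^*\nabla=-\nabla_x^2-\nabla_y^2$. Therefore
\begin{equation}\label{eq:weitz}
-4\nabla_{\zb}\nabla_z=\nabla^*\nabla+\tfrac12F,\qquad -4\nabla_z\nabla_{\zb}=\nabla^*\nabla-\tfrac12F.
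\end{equation}
\item We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\gc$ and put $|X|^2=\langle X,X^*\rangle$. For $u\in\p$, the operator $\ad_u$ is then self-adjoint.
\item We fix a smooth reference map $g_0:\C\to\GC$, to be chosen in Section~\ref{sec:stab}. Its connection, curvature and Higgs field in \eqref{eq:gauge} are $\hn$, $F_0$ and $\phi_0$.
\item Up to a unique gauge transformation, any other $g$ equals $e^{u/2}g_0$ with $u:\C\to\p$. Then $\phi=e^{u/2}\phi_0$. We write $m=\tau-\mu(\phi)$.
\item The positive constants $c,C$ depend only on the fixed data, $\Phi$ and $g_0$, unless we say otherwise.
\end{itemize}

\subsection{The path}
Put $E=F_0+\mu(\phi_0)-\tau$. For $t\in[0,1]$ we consider
\begin{align}
F&=(1-t)(m+E)+t\,\kappa^{-1}Q_\phi\sigma, & \sigma&=\kappa^{-1}m, & &\text{if }\varepsilon=0,\label{eq:path0}\\
F&=m+(1-t)E-t\,\kappa\sigma, & \nabla^*\nabla\sigma+Q_\phi\sigma&=t\,\kappa F, & &\text{if }\varepsilon=1.\label{eq:path1}
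\end{align}
At $t=1$ this is \eqref{eq:main}. At $t=0$ it is the classical vortex equation, with a source chosen so that $u=0$ is a solution.

A \emph{solution on $B_R$} means a solution which is smooth on $\overline{B_R}$ and has $u=0$ and $\varepsilon\sigma=0$ on $\partial B_R$. When $R=\infty$ we ask instead that $u,\sigma\to0$ at infinity.

\subsection{Curvature formulas}
Let $\mathtt P(x)=(1-e^{-x})/x$ and $\mathtt S(x)=e^{x/2}\mathtt P(x)$. Both are positive on $\mathbb R$, and $\mathtt S$ is even. Hence $\mathtt S(\ad_u)$ is an automorphism of $\p$, as in \cite[Section 7]{CZ}. Define
\[
\psi=|\phi|^2-|\phi_0|^2-\langle\tau,u\rangle,\qquad \omega_0=2|\hn\phi_0|^2+\langle F_0,\tau-\mu(\phi_0)\rangle .
\]
At each point $z$, the quantity $\psi$ is the Kempf--Ness function \cite{KN} of $\phi_0(z)$ evaluated at $u(z)$. The next lemma collects standard computations; compare \cite{Si,CZ}.

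\begin{lem}\label{lem:formulas}
For every smooth $u$ the following hold.
\begin{itemize}
\item[(i)] $\nabla_z\phi=e^{u/2}\bigl(\hn_z\phi_0+(\mathtt P(\ad_u)\hn_zu)\,\phi_0\bigr)$.
\item[(ii)] $F=\mathtt S(\ad_u)\hn^*\hn u+\cosh(\tfrac12\ad_u)F_0+q(u,\hn u)$, where $q$ is smooth, $\p$-valued, and quadratic in $\hn u$.
\item[(iii)] $\tfrac12\Delta|u|^2\ge\langle u,F_0-F\rangle+\bigl|d|u|\bigr|^2$. In particular $\Delta|u|\ge-|F|-|F_0|$ weakly.
\item[(iv)] $\Delta\psi=2|\nabla\phi|^2+\langle F,m\rangle-\omega_0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $e^{-u}\hn(e^u)=\mathtt P(\ad_u)\hn u$, so that
\[
\nabla_{\zb}=e^{u/2}\,\hn_{\zb}\,e^{-u/2},\qquad \nabla_z=e^{u/2}\bigl(\hn_z+\mathtt P(\ad_u)\hn_zu\bigr)e^{-u/2}.
\]
This gives (i), and also
\begin{equation}\label{eq:F}
F=e^{\ad_u/2}\Bigl(F_0-4\hn_{\zb}\bigl(\mathtt P(\ad_u)\hn_zu\bigr)\Bigr).
\end{equation}
By \eqref{eq:weitz}, $-4\hn_{\zb}\hn_zu=\hn^*\hn u-\frac12\ad_uF_0$. Since $e^{x/2}-\frac x2\mathtt S(x)=\cosh\frac x2$, we obtain (ii). The term $q$ lies in $\p$ because the other three terms do.

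Pair \eqref{eq:F} with $u$, which is orthogonal to the image of $\ad_u$. This yields
\[
\tfrac12\Delta|u|^2=\langle u,F_0-F\rangle+4\bigl\langle(\hn_zu)^*,\mathtt P(\ad_u)\hn_zu\bigr\rangle .
\]
The operator $\mathtt P(\ad_u)$ is positive and fixes $u$, so the last term is at least $|d|u||^2$. For the weak inequality in (iii), compute $\Delta(\delta+|u|^2)^{1/2}$ and let $\delta\to0$.

Pairing \eqref{eq:F} with the central element $\tau$ gives $\Delta\langle\tau,u\rangle=\langle\tau,F_0-F\rangle$. Since $\nabla_{\zb}\phi=0$, \eqref{eq:weitz} gives $\Delta|\phi|^2=2|\nabla\phi|^2-\langle F,\mu(\phi)\rangle$, and likewise for $\phi_0$. Combining the three identities proves (iv).
\end{proof}

\subsection{The basic inequality}
For a solution of \eqref{eq:path0} or \eqref{eq:path1}, set
\[
\Psi=\psi+\tfrac\varepsilon2|\sigma|^2,\qquad
\ee=\begin{cases}|\nabla\phi|^2+\frac{1-t}2|m|^2+t|\sigma\phi|^2 & \text{if }\varepsilon=0,\\[2pt]
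|\nabla\phi|^2+|\nabla\sigma|^2+\frac12|F|^2+|\sigma\phi|^2 & \text{if }\varepsilon=1.\end{cases}
\]

\begin{lem}\label{lem:basic}
For all $t\in[0,1]$ we have $\Delta\Psi\ge\ee-|E|^2-\omega_0$. At $t=1$,
\begin{equation}\label{eq:energy}
\Delta\Psi=\mathcal E-\omega_0,\qquad \mathcal E:=2|\nabla\phi|^2+|\sigma\phi|^2+\varepsilon\bigl(|F|^2+|\nabla\sigma|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
If $\varepsilon=0$, the symmetry of $\kappa$ gives
\[
\langle F,m\rangle=(1-t)\bigl(|m|^2+\langle E,m\rangle\bigr)+t|\sigma\phi|^2 .
\]
If $\varepsilon=1$, then
\begin{align*}
\langle F,m\rangle&=|F|^2+t\langle\kappa F,\sigma\rangle-(1-t)\langle F,E\rangle,\\
\tfrac12\Delta|\sigma|^2&=|\nabla\sigma|^2+|\sigma\phi|^2-t\langle\kappa F,\sigma\rangle,
\end{align*}
and the terms containing $\kappa$ cancel in the sum. Now apply Lemma~\ref{lem:formulas}(iv) and Young's inequality.
\end{proof}

The function $\mathcal E$ is the energy density, and \eqref{eq:energy} is the Bogomol'nyi identity; compare \cite[(3.27)]{Gu09}. We will use Lemma~\ref{lem:basic} as a maximum principle for $\Psi$.

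\section{Stability}\label{sec:stab}

A map which carries a vortex asymptotic to $v_\infty$ is clearly stable at infinity. From now on we assume that $\Phi$ is stable at infinity with limit $v_\infty$. Let $\Gamma\subset G$ be the stabilizer of $v_\infty$, let $n=|\Gamma|$, and put
\[
\omega(z)=(1+|z|)^{-2-2/n}.
\]
This weight is integrable on $\C$.

\subsection{The reference metric}
We start with two remarks about a vector $v$ with $\mu(v)=\tau$ and finite stabilizer in $G$. For $u\in\p$,
\begin{equation}\label{eq:mono}
\langle u,\mu(e^{u/2}v)-\mu(v)\rangle=\bigl(u(e^u-1)v,v\bigr)\ge0,
\end{equation}
with equality only if $uv=0$. (This holds for every $v\in V$.) Hence $\mu(gv)=\tau$ forces $g\in G$. In particular the stabilizer of $v$ in $\GC$ is the same finite group, and the map $\xi\mapsto\xi v$ is injective on $\gc$.

We use the holomorphic slice theorem \cite{Sj} in the following form. There is a $\Gamma$-invariant, locally closed complex submanifold $S\ni v_\infty$ of $V$ such that $\GC\times_\Gamma S\to V$ is a biholomorphism onto an open set $U$. The theorem applies because $\mu(v_\infty)$ is central, so that the orbit $Gv_\infty$ is isotropic.

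\begin{prop}\label{prop:ref}
There is a smooth map $g_0:\C\to\GC$ and a radius $R_0$ such that:
\begin{itemize}
\item[(i)] $\dist(\phi_0(z),Gv_\infty)\to0$ as $z\to\infty$;
\item[(ii)] for $|z|\ge R_0$ we have $\mu(\phi_0)=\tau$, and $|\xi\phi_0|\ge c|\xi|$ for all $\xi\in\gc$;
\item[(iii)] $|F_0|+|\hn\phi_0|^2+|E|+|\omega_0|\le C\omega$ on $\C$.
\end{itemize}
\end{prop}

\begin{proof}
By stability, $\Phi(z)\in U$ for large $|z|$, and its image in $U/\GC=S/\Gamma$ tends to $[v_\infty]$. The map $\GC\times S\to U$ is a covering with group $\Gamma$. So for large $|\zeta|$ we can write
\[
\Phi(\zeta^n)=\lambda(\zeta)\,s(\zeta),
\]
with $\lambda$ and $s$ holomorphic maps into $\GC$ and $S$. We have $s(\zeta)\to v_\infty$, and therefore $s$ is a holomorphic function of $1/\zeta$ near $\zeta=\infty$.

The derivative of $\xi\mapsto\mu(e^{\xi/2}v_\infty)$ at $0\in\p$ is $Q_{v_\infty}$, which is positive definite. The implicit function theorem gives a smooth $\p$-valued function $\xi(s)$ near $v_\infty$ with $\xi(v_\infty)=0$ and $\mu(e^{\xi(s)/2}s)=\tau$. Put $\tilde g=e^{\xi(s)/2}\lambda^{-1}$, so that $\mu(\tilde g\,\Phi(\zeta^n))=\tau$. By the remarks above, $h_0=\tilde g^*\tilde g$ depends only on $z=\zeta^n$. The target $\exp\p$ is contractible, so after shrinking the domain of $h_0$ we can extend it smoothly to $\C$. Let $g_0=h_0^{1/2}$. Then (i) and (ii) hold.

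Since $\lambda$ is holomorphic, near infinity the pair $(\hn,\phi_0)$ is locally gauge equivalent to the pair given by \eqref{eq:gauge} with $g=e^{\xi(s)/2}$ and Higgs field $s$. The latter is the pull-back by $z\mapsto z^{-1/n}$ of a smooth pair on a disc about the origin. The squared derivative of this map is $O(|z|^{-2-2/n})$, which gives (iii).
\end{proof}

\subsection{Consequences of stability}

\begin{lem}\label{lem:KN}
At every point with $|z|\ge R_0$,
\begin{equation}\label{eq:KN}
c\min(|u|,|u|^2)\le\psi\le|m|\,|u|.
\end{equation}
If also $\psi\le3$, then $|u|\le C$, and for all $\xi\in\gc$,
\[
\psi\le C|u|^2,\quad c|u|\le|m|\le C|u|,\quad |\xi|\le C|\xi\phi|,\quad |d\psi|\le C|u|\bigl(|\nabla\phi|+|\hn\phi_0|\bigr).
\]
\end{lem}

\begin{proof}
Since $\mu(\phi_0)=\tau$, we have $\psi=((e^u-1-u)\phi_0,\phi_0)$. For $|u|\le1$ this is at least $c|u\phi_0|^2\ge c|u|^2$. Convexity along rays in $\p$ gives the lower bound for $|u|\ge1$. The upper bound follows from $e^x-1-x\le x(e^x-1)$ and \eqref{eq:mono}.

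Now let $\psi\le3$. Then $|u|\le C$, and the first two estimates follow from \eqref{eq:KN} and Taylor's theorem. The third follows from $\xi\phi=e^{u/2}(e^{-\ad_u/2}\xi)\phi_0$. Finally, the formula for $\psi$ gives
\[
|d\psi|\le C\bigl(|u||\hn u|+|u|^2|\hn\phi_0|\bigr).
\]
By Lemma~\ref{lem:formulas}(i) and Proposition~\ref{prop:ref}(ii), $|\hn u|\le C(|\nabla\phi|+|\hn\phi_0|)$.
\end{proof}

By \eqref{eq:KN}, $m\to0$ at infinity implies $u\to0$. So the vortices carried by $\Phi$ are, up to gauge, exactly the solutions on $B_\infty$ at $t=1$.

\subsection{Moduli matrices}
The next lemma reduces Corollary~\ref{cor:moduli} to Theorem~\ref{thm:main}.

\begin{lem}\label{lem:moduli}
In the setting of Corollary~\ref{cor:moduli}, $\Phi$ is stable at infinity with limit $v_\infty$.
\end{lem}

\begin{proof}
Let $\pi:V\to V/\!\!/G'^{\C}$ be the affine quotient. The moment map of $G'$ vanishes at $v_\infty$, so the orbit $G'^{\C}v_\infty$ is closed \cite{KN}. Its stabilizer is finite. By Luna's slice theorem \cite{Lu}, for every neighborhood $O$ of $v_\infty$ the set $G'^{\C}O$ contains the preimage under $\pi$ of a neighborhood of $\pi(v_\infty)$. Condition \eqref{eq:inv} says that $\pi(z^{-\nu}\Phi(z))\to\pi(v_\infty)$. Hence there are $\gamma_z\in G'^{\C}$ with $\gamma_zz^{-\nu}\Phi(z)\to v_\infty$.
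\end{proof}

For the matrices \eqref{eq:classical}, with $\tau=I$, one takes $v_\infty=I$. In the orthogonal case one takes a reflection instead if $\det\Phi$ has leading coefficient $-1$.

\section{The initial equation}\label{sec:init}

\begin{prop}\label{prop:init}
Let $R<\infty$ and $t=0$. Then $u=0$, with $\varepsilon\sigma=0$, is the only solution on $B_R$.
\end{prop}

\begin{proof}
If $\varepsilon=1$, integrating the second equation in \eqref{eq:path1} against $\sigma$ gives $\sigma=0$. In both cases the first equation reads $F_0-F=\mu(\phi)-\mu(\phi_0)$. By Lemma~\ref{lem:formulas}(iii) and \eqref{eq:mono}, $|u|^2$ is subharmonic. It vanishes on $\partial B_R$, so $u=0$.
\end{proof}

\section{A priori estimates}\label{sec:est}

We bound all solutions along the path in four steps.
\begin{itemize}
\item Step 1: bound the energy.
\item Step 2: find a circle of controlled radius on which $\Psi$ is bounded, and deduce decay outside it.
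\item Step 3: bound $u$ and $\sigma$ inside the circle.
\item Step 4: bound the derivatives.
\end{itemize}

\subsection{The $C^0$ estimate}
Step 2 has to rule out solutions which stay far from the vacuum on a very large region. The energy density can be tiny on such a region. As in the theory of phase transitions \cite{Mo}, however, its boundary costs energy in proportion to its length.

\begin{lem}\label{lem:circle}
Let $\Theta$ be a $C^1$ function on $\{|z|\ge R_0\}$ which tends to $0$ at infinity. Suppose that
\[
\int_{\{|z|>R_0,\ 1<\Theta<2\}}|d\Theta|\le\Lambda
\]
for some $\Lambda>0$. Then for every $R_1\ge\max(R_0,\Lambda)$ there is $\rho\in[R_1,R_1+4\Lambda]$ such that $\Theta\le\frac32$ on $\partial B_\rho$.
\end{lem}

\begin{proof}
Let $\theta=\min(\max(\Theta,1),2)$. Then $\int|d\theta|\le\Lambda$, and $\theta=1$ near infinity. By Fubini's theorem, $\int_{\partial B_\rho}|d\theta|\le\frac14$ for some $\rho$ in the given interval. So the oscillation of $\theta$ on $\partial B_\rho$ is at most $\frac14$. Integrating along rays out to infinity shows that the mean of $\theta-1$ on $\partial B_\rho$ is at most $\Lambda/(2\pi\rho)<\frac14$. Hence $\theta<\frac32$ on $\partial B_\rho$.
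\end{proof}

\begin{prop}\label{prop:C0}
There are constants $C$ and $R_2$ with the following property. For all $t\in[0,1]$ and all $R\in[R_2,\infty]$, every solution on $B_R$ satisfies
\[
\int_{B_R}\ee\le C,\qquad |u|^2+|\sigma|^2\le C\omega,\qquad |F|\le C .
\]
\end{prop}

\begin{proof}
Let $R>R_0$. If $R$ is finite, then $\Psi$ and $d\Psi$ vanish on $\partial B_R$, because $\Psi$ vanishes to second order in $(u,\sigma)$ there. We extend $\Psi$ and $\ee$ by zero. In all cases $\Psi\in C^1(\C)$ tends to $0$ at infinity. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:ref}(iii),
\begin{equation}\label{eq:sub}
\Delta\Psi\ge\ee-C\omega\quad\text{weakly on }\C .
\end{equation}

\smallskip\noindent{\bf Step 1.}
Test \eqref{eq:sub} against $\eta(z/T)$, where $\eta\ge0$ is a cutoff function equal to $1$ near $0$. As $T\to\infty$, the integral of $\Psi\,\Delta(\eta(z/T))$ tends to zero, since $\Psi\to0$. Hence $\int\ee\le C\int\omega\le C$.

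\smallskip\noindent{\bf Step 2.}
Let $\Omega=\{|z|\ge R_0,\ \Psi\le3\}$. We claim that
\begin{equation}\label{eq:coercive}
\Psi+|d\Psi|\le C(\ee+\omega)\quad\text{on }\Omega .
\end{equation}
This is trivial outside $B_R$. On $\Omega\cap B_R$ we apply Lemma~\ref{lem:KN}. If $\varepsilon=0$, then $|m|\le C|\sigma|\le C|\sigma\phi|$, so $|m|^2\le C\ee$ uniformly in $t$. If $\varepsilon=1$, then $|\sigma|\le C|\sigma\phi|$ and $|m|\le|F|+C|\sigma|+|E|$. In both cases
\[
|u|^2+|\sigma|^2\le C(\ee+\omega).
\]
This bounds $\Psi$. It also bounds $d\Psi$, because
\[
|d\Psi|\le C|u|\bigl(|\nabla\phi|+|\hn\phi_0|\bigr)+\varepsilon|\sigma||\nabla\sigma| .
\]

By \eqref{eq:coercive} and Step 1, Lemma~\ref{lem:circle} applies to $\Psi$ with a uniform constant $\Lambda$. For $R_1\ge\max(R_0,\Lambda)$ let $\chi=(R_1/|z|)^{2/n}$. Then
\[
\Delta\chi=4n^{-2}R_1^{2/n}|z|^{-2-2/n}.
\]
By \eqref{eq:sub}, we can fix $R_1$ so large that $\Psi+\chi$ is subharmonic on $\{|z|>R_1\}$. This function is at most $\frac52$ on the circle given by Lemma~\ref{lem:circle}, and it tends to zero at infinity. Hence $\Psi\le\frac52$ for $|z|\ge R_2:=R_1+4\Lambda$.

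On that region \eqref{eq:sub} and \eqref{eq:coercive} give $\Delta\Psi\ge c\Psi-C\omega$. Put $p=2+2/n$, and enlarge $R_2$ so that $\Delta|z|^{-p}=p^2|z|^{-p-2}\le\frac c2|z|^{-p}$ there. Comparison with a large multiple of $|z|^{-p}$ gives $\Psi\le C\omega$. By Lemma~\ref{lem:KN},
\[
|u|^2+|\sigma|^2\le C\omega\quad\text{on }B_R\setminus B_{R_2}.
\]

\smallskip\noindent{\bf Step 3.}
Let $R\ge R_2$ and $B=B_{R_2}$. The functions $|\phi|$ and $\varepsilon|\sigma|$ are uniformly bounded on $\partial B$. By Kato's inequality and Step 1, their gradients are bounded in $L^2(B)$. So both functions are bounded in $W^{1,2}(B)\subset L^8(B)$. The equations give
\begin{equation}\label{eq:Fbound}
|F|\le C\bigl(1+|\phi|^4+\varepsilon|\sigma|\bigr),
\end{equation}
and hence $F$ is bounded in $L^2(B)$.

We have $\Delta|u|\ge-|F|-|F_0|$. When $\varepsilon=1$, Kato's inequality also gives $\Delta|\sigma|\ge-|\kappa F|$. The Green's function of $B$ is bounded in $L^2$ uniformly in its pole, so $u$ and $\varepsilon\sigma$ are uniformly bounded on $B$. Then so are $\phi$ and $\sigma$. Finally, \eqref{eq:Fbound} bounds $F$ on all of $B_R$.
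\end{proof}

\subsection{Derivative estimates}
The following local estimate is well known. We include the short proof.

\begin{lem}\label{lem:local}
Let $g:B_1\to\GC$ be smooth and let $h=g^*g$. Suppose $K^{-1}\le h\le K$ and $|F|\le K$. Then
\[
\|h\|_{W^{2,4}(B_{1/2})}\le C_K,\qquad |dh(0)|\le C_K\bigl(\osc_{B_1}h+\sup_{B_1}|F|\bigr).
\]
\end{lem}

\begin{proof}
A gauge transformation does not change $h$, so we may assume that $\nabla=d+A$ is in radial gauge. Then $|A|\le C_K$, and $\partial_{\zb}g=-A_{\zb}\,g$ is bounded. By the Calder\'on--Zygmund inequality, $g$ and $h$ are bounded in $W^{1,8}(B_{3/4})$. The right side of the identity
\[
\Delta h=4(\partial_{\zb}h)h^{-1}\partial_zh-g^*Fg
\]
is therefore bounded in $L^4(B_{3/4})$. This gives the first estimate, and in particular bounds $dh$ on $B_{1/2}$. We may now read the identity as a linear system for $h-h(0)$ with bounded first order coefficients. The interior gradient estimate for that system is the second assertion.
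\end{proof}

\begin{prop}\label{prop:C1}
Consider solutions on $B_R$ with $t\in[0,1]$ and $R\ge R_2$.
\begin{itemize}
\item[(i)] For all $T$ and $j$, the pair $(u,\sigma)$ is bounded in $C^j(B_T)$, uniformly in $t$ and in $R\in[T+1,\infty]$.
\item[(ii)] If $R<\infty$, then $\|u\|_{C^1(\overline{B_R})}\le C_R$, with $C_R$ independent of $t$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:local} to $h=g_0^*e^ug_0$, using Proposition~\ref{prop:C0}. This bounds $u$ locally in $W^{2,4}$, and hence bounds the coefficients of $\nabla$ locally in $W^{1,4}$. When $\varepsilon=1$, the linear equation for $\sigma$ then bounds $\sigma$ locally in $W^{2,4}$. Schauder estimates, applied in turn to Lemma~\ref{lem:formulas}(ii) and to the equation for $\sigma$, give (i).

For (ii), the inequality $\Delta|u|\ge-C$ gives $|u|\le C(R^2-|z|^2)$. Fix $z\in B_R$ and let $\delta=R-|z|$. On the disc of radius $\delta$ about $z$ we have $\osc h\le C_R\delta$. Rescale this disc to unit size, which multiplies $F$ by $\delta^2$. Lemma~\ref{lem:local} gives $\delta|dh(z)|\le C_R(\delta+\delta^2)$, and (ii) follows.
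\end{proof}

\section{The degree argument and the proof of Theorem~\ref{thm:main}}\label{sec:fix}

\subsection{A compact homotopy}
Fix a finite $R\ge R_2$, and let
\[
\mathcal B=\{u\in C^1(\overline{B_R},\p): u|_{\partial B_R}=0\}.
\]
We first express $\sigma$ in terms of $(t,u)$. For $\varepsilon=0$ this is done in \eqref{eq:path0}. For $\varepsilon=1$, substituting the first equation of \eqref{eq:path1} into the second gives
\begin{equation}\label{eq:sigma}
\nabla^*\nabla\sigma+Q_\phi\sigma+t^2\kappa^2\sigma=t\kappa\bigl(m+(1-t)E\bigr).
\end{equation}
For $u\in\mathcal B$ the connection $\nabla$ is continuous. By the inequalities of Kato and Poincar\'e, the left side of \eqref{eq:sigma} defines a coercive form on $W^{1,2}_0(B_R,\p)$, uniformly for $u$ in bounded sets. So \eqref{eq:sigma} has a unique weak solution $\sigma\in W_0^{1,2}\subset L^4$. It depends continuously on $(t,u)$ and is bounded on bounded sets.

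Let $\mathcal F_t(u)\in L^4$ be the right side of the first equation of \eqref{eq:path0} or \eqref{eq:path1}, with this $\sigma$. Following \cite[Section 7]{CZ}, we use $\mathtt S(\ad_u)^{-1}$ to make the principal part independent of $u$ while staying in $\p$. Define
\[
T_t(u)=(\hn^*\hn)^{-1}\,\mathtt S(\ad_u)^{-1}\Bigl(\mathcal F_t(u)-\cosh(\tfrac12\ad_u)F_0-q(u,\hn u)\Bigr),
\]
where $\hn^*\hn$ is inverted with zero boundary values. The map $(t,u)\mapsto T_t(u)$ is continuous into $W^{2,4}$ and bounded on bounded sets. Since $W^{2,4}$ embeds compactly in $C^1$, it is a compact homotopy on $\mathcal B$.

By Lemma~\ref{lem:formulas}(ii) and elliptic regularity up to the boundary, the fixed points of $T_t$ are exactly the solutions on $B_R$.

\begin{prop}\label{prop:degree}
For every $t\in[0,1]$, the Leray--Schauder degree of $\mathrm{Id}-T_t$ on a sufficiently large ball of $\mathcal B$ equals $1$.
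\end{prop}

\begin{proof}
By Proposition~\ref{prop:C1}(ii), one open ball contains the fixed points of all the maps $T_t$. So the degree does not depend on $t$; see \cite{Ni}. By Proposition~\ref{prop:init}, the only fixed point of $T_0$ is $0$.

We have $\mathcal F_0(u)=F_0-Q_{\phi_0}u+O(|u|^2)$. Hence $T_0$ is differentiable at $0$, with derivative $D=-(\hn^*\hn)^{-1}Q_{\phi_0}$. For $s\in[0,1]$ the operator $\hn^*\hn+sQ_{\phi_0}$ is positive, so $\mathrm{Id}-sD$ is invertible. The index of the fixed point is therefore $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Necessity was noted at the start of Section~\ref{sec:stab}. Suppose that $\Phi$ is stable at infinity. By Proposition~\ref{prop:degree}, for each finite $R\ge R_2$ there is a solution $(u_R,\sigma_R)$ on $B_R$ at $t=1$. As in Donaldson's use of Dirichlet problems \cite{Do92}, we let the domain exhaust the space.

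By Proposition~\ref{prop:C1}(i), a sequence of these solutions with $R\to\infty$ converges in $C^\infty_{\rm loc}$ to a solution of \eqref{eq:main} on $\C$. The bound $|u|^2+|\sigma|^2\le C\omega$ passes to the limit. With Proposition~\ref{prop:ref}(i), it shows that the limit is a vortex asymptotic to $v_\infty$.

Propositions~\ref{prop:C0} and~\ref{prop:C1}(i) with $R=\infty$ apply to every vortex carried by $\Phi$, and they give the compactness statement. Testing \eqref{eq:energy} against the cutoff functions of Step 1 gives $\int\mathcal E=\int\omega_0$. This is finite and does not depend on the vortex. \qed

\section{Symmetry breaking and extra moduli}\label{sec:break}

We now prove Theorem~\ref{thm:sphere}. Take the symplectic form $J$ to be block diagonal, so that $USp(4)$ contains the block diagonal subgroup $SU(2)\times SU(2)$. We have $\Phi^TJ\Phi=z^4J+O(z^3)$. Thus $\Phi$ is a moduli matrix of vortex number four, and $z^{-2}\Phi\to I$.

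The second $SU(2)$ factor commutes with $\Phi$. For large $L$ it is almost unbroken on a large annulus around a lump of unit size. In two dimensions an arbitrarily weak potential well binds a massless field, and this will make every symmetric solution unstable.

\subsection{A variational reduction}
The polynomials $p_1$ and $p_2$ have no common zero. Set
\[
f=\frac{|p_2|^2}{|p_1|^2+|p_2|^2},\qquad \varrho=\Delta\log\bigl(|p_1|^2+|p_2|^2\bigr)\ge0 .
\]
Then $\int\varrho=8\pi$. Since $(p_1,p_2)/L\to(-z,-1)$, we have
\begin{equation}\label{eq:limit}
f\to\frac1{1+|z|^2},\qquad \varrho\to\frac4{(1+|z|^2)^2}
\end{equation}
locally uniformly as $L\to\infty$.

The scalar map $g_0=\bigl(\frac12(|p_1|^2+|p_2|^2)\bigr)^{-1/2}I$ has $\mu(\phi_0)=I$ and $F_0=\varrho I$. It satisfies the conclusions of Proposition~\ref{prop:ref}, and we take it as the reference.

Let $H=\diag(0,0,1,-1)$, and consider $u=wI+bH$ with $w$ and $b$ real. Here $\mu(\phi)$ and $Q_\phi\xi$ are the orthogonal projections to $\p$ of $\phi\phi^*$ and of $\frac12(\phi\phi^*\xi+\xi\phi\phi^*)$. The matrix $\phi\phi^*$ is diagonal, and its first two entries are equal. It follows that both sides of \eqref{eq:pure} lie in the span of $I$ and $H$. Explicitly, $F=F_0-\Delta u$ and
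\[
\mu(\phi)=aI+2fe^w\sinh(b)\,H,\qquad a=e^w(1-f+f\cosh b).
\]
For variations in this span we have $\delta m=-Q_\phi\delta u$. So \eqref{eq:pure} on $B_R$ is the Euler--Lagrange equation of
\begin{align*}
\mathcal J_R(w,b)&=\int_{B_R}\tfrac12\langle\kappa\,du,du\rangle+\langle\kappa F_0,u\rangle+\tfrac12\langle\kappa^{-1}m,m\rangle\\
&=\int_{B_R}2|dw|^2+\ell|db|^2+4\varrho w+2(1-a)^2+\frac4\ell f^2e^{2w}\sinh^2b .
\end{align*}

This functional is coercive and weakly lower semicontinuous on $W^{1,2}_0(B_R)^2$, so it has a minimizer. By the Moser--Trudinger inequality and elliptic regularity, the minimizer is smooth. It is therefore a solution on $B_R$ at $t=1$. By Propositions~\ref{prop:C0} and~\ref{prop:C1}, a sequence of minimizers with $R\to\infty$ converges in $C^\infty_{\rm loc}$ to a vortex $(w,b)$.

Suppose that $b\equiv0$. Then
\begin{equation}\label{eq:scalar}
\Delta w=\varrho-e^w(1-e^w),\qquad w\to0\text{ at infinity}.
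\end{equation}
The second variation at each minimizer is non-negative. Passing to the limit in the $b$ direction gives
\begin{equation}\label{eq:second}
\int_\C\ell|d\beta|^2+\frac4\ell f^2e^{2w}\beta^2-2fe^w(1-e^w)\beta^2\ \ge\ 0\qquad\text{for all }\beta\in C_c^\infty(\C).
\end{equation}
We show that this is impossible.

\subsection{Instability of symmetric solutions}

\begin{lem}\label{lem:flux}
There is an absolute constant $c_0>0$ such that, for all large $L$, every solution of \eqref{eq:scalar} satisfies $w\le0$ and
\[
\int_{B_2}fe^w(1-e^w)\ge c_0 .
\]
\end{lem}

\begin{proof}
The maximum principle gives $w\le0$. In this proof all constants are absolute. For $\Theta=e^w-1-w$ we compute
\[
\Delta\Theta=e^w|dw|^2+e^w(1-e^w)^2-(1-e^w)\varrho\ \ge\ 2e^w|d\Theta|-\varrho .
\]
The cutoff argument of Step 1 gives $\int e^w|d\Theta|\le4\pi$. Where $\Theta\le2$ we have $w\ge-3$. So Lemma~\ref{lem:circle} applies with $R_0=0$ and $R_1=\Lambda=4\pi e^3$, and $\Theta\le\frac32$ on a circle with radius in $[\Lambda,5\Lambda]$.

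For large $L$, \eqref{eq:limit} gives $\Delta\Theta\ge-\varrho\ge-5$ on $B_{5\Lambda}$. Hence $\Theta\le C$ on $B_2$. It follows that $|w|\le Ce^w(1-e^w)$ on $B_2$.

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Then
\[
\int_{B_1}\varrho\le\int\eta\,e^w(1-e^w)+\int w\,\Delta\eta\le C\int_{B_2}e^w(1-e^w).
\]
By \eqref{eq:limit}, for large $L$ the left side exceeds $\pi$, and $f\ge\frac16$ on $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\ell>8\pi/c_0$. Using a logarithmic cutoff, choose $\beta\in C_c^\infty(\C)$ with $0\le\beta\le1$, with $\beta=1$ on $B_2$, and with $\ell\int|d\beta|^2<c_0$. By \eqref{eq:limit}, $\int f^2\beta^2<2\pi$ once $L$ is large.

For such $L$ and any solution of \eqref{eq:scalar}, Lemma~\ref{lem:flux} shows that the integral in \eqref{eq:second} is less than
\[
c_0+\frac{8\pi}\ell-2c_0<0 .
\]
Hence the vortex $(w,b)$ constructed above has $b\not\equiv0$.

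Let $\gamma$ lie in the second $SU(2)$ factor. The map $\phi\mapsto\gamma\phi\gamma^{-1}$ is a constant gauge transformation followed by a unitary map of $V$ which commutes with $G$. It preserves the equations and the orbit $G\cdot I$, and it fixes $\Phi$. Therefore
\[
u_\gamma=wI+b\,\gamma H\gamma^{-1}
\]
is also a vortex carried by $\Phi$. The matrices $\gamma H\gamma^{-1}$ form a two-sphere. The gauge invariant quantity $\phi^*\phi=\phi_0^*e^{u_\gamma}\phi_0$ determines $u_\gamma$ wherever $p_1p_2\ne0$. Since $b\not\equiv0$, distinct points of the sphere give gauge inequivalent vortices.
\end{proof}

Gudnason proposed that the moduli space of Chern--Simons vortices equals that of classical vortices \cite[(3.37)]{Gu09}, the latter being the space of holomorphic data. Theorem~\ref{thm:main} shows that the natural map from Chern--Simons vortices to stable holomorphic data is onto and has compact fibers. Theorem~\ref{thm:sphere} shows that a fiber can have positive dimension.

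\end{document}
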